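\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{A Short Proof of the Convergence Rates of Active Subsampling for High-Dimensional Individualized Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When labels are expensive, an individualized threshold $\theta^TZ$ can be estimated more accurately by labeling only the records that lie near the current estimate of the threshold. Duan, Fu and Ning analyzed a $K$-step procedure of this kind for an $s$-sparse $\theta\in\R^d$ and a label budget $N$. Its behavior depends on the smoothness $\beta$ of a conditional density. For $\beta>1$ it attains the rate $(s\log d/N)^{1/2}$, and two steps suffice if $\beta>(1+\sqrt3)/2$. For $\beta\le1$ it attains $(s\log d/N)^{1/(2\beta)}$ up to logarithmic factors. We give a short, self-contained proof of these results for the same estimator. The original proof follows the objective value along a nonconvex solution path and quotes six optimization results. We show that one contraction property of the gradient step controls both the error and the support of every iterate, so the objective value never needs to be examined. The three smoothness regimes then follow from a single induction. Beyond elementary calculus and convex analysis, we use only Bernstein's inequality.
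\end{abstract}

\section{Introduction}

Many clinical and economic studies look for the cutoff of a continuous measurement that best separates two outcomes. A leading case is the minimum clinically important difference, the change after treatment beyond which a patient reports an improvement. The cutoff may vary with the patient's profile. Formally, let $X\in\R$ be the measurement, $Y\in\{-1,1\}$ the outcome and $Z\in\R^d$ the covariates. The target is the $s$-sparse vector
\begin{equation}\label{target}
\theta^*=\argmin_\theta R(\theta),\qquad R(\theta)=\P(X<\theta^TZ\mid Y=1)+\P(X>\theta^TZ\mid Y=-1).
\end{equation}
If the density of $X$ given $(Y,Z)$ has smoothness $\beta\geq1$, then $N$ randomly chosen labeled observations give the rate $(s\log d/N)^{\beta/(2\beta+1)}$ \citep{feng}.

\citet{dfn}, henceforth DFN, suppose that $(X,Z)$ is known for $n\gg N$ subjects and that the statistician chooses whom to label. Each step of their procedure samples from a band around the previous estimate and fits an $\ell_1$-penalized smoothed risk by a path-following algorithm. Their main result, in Section 3.2 of their paper, consists of a master theorem for one step and three theorems derived from it. These give the final rates for $\beta>(1+\sqrt3)/2$, for $1<\beta\le(1+\sqrt3)/2$ and for $\beta\le1$.

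The main difficulty is that the smoothed risk is nonconvex and its curvature is controlled only at sparse vectors. One must therefore show that the algorithm never leaves the sparse vectors. DFN do this through the objective value. Approximate stationarity bounds the objective gap, descent preserves the gap, the gap bounds the error, and the error bounds the next support. Each stage terminates because the objective converges linearly to its value at an exact local solution. This chain uses four results quoted from \citet{feng} and two from \citet{nesterov}. The three regimes are then treated by three separate inductions.

In this paper we prove all four theorems by a shorter route, based on two observations.
\begin{itemize}
\item The gradient step contracts distances on every small coordinate subspace. An iterate close to $\theta^*$ can therefore push only a few coordinates over the soft threshold. The next iterate is then sparse, and the same contraction keeps it close to $\theta^*$. Applied to consecutive iterates, the contraction also shows that each stage terminates.
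\item The logarithm of the band width follows an affine recursion until it reaches a floor set by the kernel bandwidth. One formula thus gives all three tuning schedules. The regimes correspond to reaching the floor immediately, after finitely many steps, or never.
\end{itemize}
The minimax lower bound and the adaptation results of DFN are separate statements, which we do not revisit.

\subsection{Related Work}

The analysis of path-following through the objective gap is due to \citet{xiao} for least squares. It was extended to nonconvex problems by \citet{wang} and to smoothed threshold losses by \citet{feng}. From this line of work we keep the standard error bound for sparse approximate stationary points, which is Step 2 in Appendix~\ref{app:path}.

The closest precedent for our argument is \citet{yang}. They propagate a bound on the distance to the truth together with a count of the coordinates that cross the threshold. \citet{jiao} use a similar invariant in the $\ell_\infty$ norm. Both papers study their own continuation algorithms for least squares, under a small restricted isometry constant and small mutual coherence respectively. We show that an invariant of this type holds for the algorithm of DFN, with a general loss, a biased gradient, a constraint set and an arbitrary restricted condition number. A large condition number is paid for by a larger support, as in \citet{xiao} and \citet{jain}. The contraction lemma is a known fact of convex analysis \citep[see][]{perez,wachsmuth}, and we include a proof.

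On the statistical side, smoothing the 0-1 loss goes back to \citet{horowitz}, and sampling near an estimated boundary is familiar from active learning \citep{balcan,castro}. Our bound on the gradient at $\theta^*$ is a condensed form of the bias and variance calculation of DFN.

\subsection{Organization of the paper}
Section~\ref{sec:method} describes the estimator. Section~\ref{sec:theory} states the assumptions and the results. The Appendix contains the complete proofs.

\subsection{Notations}
For an index set $U$, $v_U$ is the restriction of the vector $v$ to $U$. We use $\vee$ and $\wedge$ for the maximum and the minimum. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$ that does not depend on $n,N,d,s$ or the step $k$, and $a\asymp b$ means $a\lesssim b\lesssim a$. As in DFN, $\lceil x\rceil$ is the least integer strictly greater than $x$. We assume $d\ge3$, and we set
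\[
\alpha=\frac{\beta\vee1}{2\beta+1}\in(0,1).
\]

\section{The Method}\label{sec:method}

\subsection{Active Subsampling Algorithm}

The $n$ i.i.d.\ records are split at random into batches $D_1,\dots,D_K$ of size $n/K$, and step $k$ has label budget $N_k$. Let $\cF_{k-1}$ denote the information from the first $k-1$ steps. The active sets are $\cA_1=\R^{1+d}$ and
\[
\cA_k=\Big\{(x,z):|x-\hat\theta_{k-1}^Tz|\le b_{k-1}\big(1+\|\hat\theta_{k-1}\|_2^2\big)^{1/2}\Big\},\qquad k\ge2.
\]
For a fresh observation $(X,Z)$, put
\[
p_k=\P\big((X,Z)\in\cA_k\mid\cF_{k-1}\big),\qquad \pi_k=\frac{N_kK}{np_k}.
\]
The records of $D_k$ that fall in $\cA_k$ are labeled independently with probability $\pi_k\wedge1$. Let $I_i$ indicate that record $i$ is labeled. With a kernel $H$, a bandwidth $\delta_k$ and weights $\gamma(y)=1/\P(Y=y)$, the smoothed empirical risk is
\[
F_k(\theta)=\frac Kn\sum_{i\in D_k}I_i\,\gamma(Y_i)\,L_{\delta_k}\big(Y_i(X_i-\theta^TZ_i)\big),\qquad L_\delta(u)=\int_{u/\delta}^\infty H(t)\,dt.
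\]
The estimator $\hat\theta_k$ is the solution of $\min_{\theta\in\Omega_k}\{F_k(\theta)+\lambda_k\|\theta\|_1\}$ computed by Algorithm~\ref{alg:path} below.

\subsection{Path-following Algorithm}

Given a risk $F$, a convex set $\Omega$ and a step size $\eta$, define the gradient step, the proximal step and the optimality residual by
\begin{align*}
T(\theta)&=\theta-\eta\nabla F(\theta),\\
\cS_\lambda(\theta)&=\argmin_{v\in\Omega}\Big\{\tfrac12\|v-T(\theta)\|_2^2+\eta\lambda\|v\|_1\Big\},\\
\omega_\lambda(\theta)&=\min_{\xi\in\partial\|\theta\|_1}\ \sup_{v\in\Omega\setminus\{\theta\}}\frac{(\theta-v)^T(\nabla F(\theta)+\lambda\xi)}{\|\theta-v\|_1}.
\end{align*}

\begin{algorithm}[ht]
\caption{Path-following}\label{alg:path}
\begin{algorithmic}
\STATE \textbf{input:} $F$, $\Omega$, starting point $\theta^0$, target penalty $\lambda_*$, step size $\eta$, ratio $\phi\in[1/2,1)$
\STATE $\theta\leftarrow\theta^0$, \quad $\lambda\leftarrow\|\nabla F(\theta^0)\|_\infty\vee\lambda_*$
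\REPEAT
\STATE $\lambda\leftarrow(\phi\lambda)\vee\lambda_*$, and choose a tolerance $\epsilon\in(0,\lambda/2]$
\STATE \textbf{while} $\omega_\lambda(\theta)>\epsilon$ \textbf{do} $\theta\leftarrow\cS_\lambda(\theta)$
\UNTIL{$\lambda=\lambda_*$}
\RETURN $\theta$
\end{algorithmic}
\end{algorithm}

We call one pass through the outer loop a \emph{stage}. DFN analyze the case $\theta^0=0$, $\phi=0.9$ and $\epsilon=\lambda/4$, with a smaller tolerance in the last stage.

\section{Theoretical Results}\label{sec:theory}

Section~\ref{sec:assume} recalls the assumptions of DFN, and Section~\ref{sec:rates} states the rates.

\subsection{Assumptions}\label{sec:assume}

\begin{assumption}\label{a1}
$\|\theta^*\|_0\le s$ and $\|\theta^*\|_2\lesssim1$.
\end{assumption}

\begin{assumption}\label{a2}
(i) $\P(Y=y)\gtrsim1$ for $y=\pm1$.
(ii) $\|Z\|_\infty\le M_n$, where $M_n^2\lesssim n\delta_k\pi_k/(K\log d)$ for each $k$.
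(iii) For a constant $\sigma$ and all $v\neq0$, $t>0$ and $y=\pm1$,
\[
\P(|v^TZ|>t\mid Y=y)\le2\exp\{-t^2/(\sigma^2\|v\|_2^2)\}.
\]
\end{assumption}

Part (iii) gives $\E[(v^TZ)^2\mid Y]\le2\sigma^2\|v\|_2^2$, so the sparse eigenvalue bound listed by DFN need not be assumed separately.

\begin{assumption}\label{a3}
Let $l$ be the largest integer strictly below $\beta>0$. The density $f(x\mid y,z)$ of $X$ given $(Y,Z)$ is at most a constant $p_{\max}$. For constants $c,L>0$, it has $l$ derivatives in $x$ on $|x-\theta^{*T}z|\le c$, and
\[
\big|f^{(l)}(\theta^{*T}z+t\mid y,z)-f^{(l)}(\theta^{*T}z\mid y,z)\big|\le L|t|^{\beta-l},\qquad|t|\le c.
\]
There are also a constant $p_{\min}>0$ and a set $\cG$ with $\P(Z\in\cG)\gtrsim1$ such that $f(x\mid z)\ge p_{\min}$ whenever $z\in\cG$ and $|x-\theta^{*T}z|\le\max_{1\le k<K}b_k$.
\end{assumption}

The lower bound is understood on the whole interval, which is how DFN use it.

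\begin{assumption}\label{a4}
The kernel $H$ is even and bounded, and it vanishes outside an interval $[-t_0,t_0]$. It satisfies $\int H=1$ and $\int t^jH(t)\,dt=0$ for $1\le j\le l$.
\end{assumption}

\begin{assumption}\label{a5}
For each $k$, the risk $F=F_k$ satisfies
\begin{equation}\label{rsc}
\frac{\rho_-}2\|\theta'-\theta\|_2^2\le F(\theta')-F(\theta)-\nabla F(\theta)^T(\theta'-\theta)\le\frac{\rho_+}2\|\theta'-\theta\|_2^2
\end{equation}
for all $\theta,\theta'\in\Omega_k$ with at most $\bar Cs$ nonzero entries, where $\bar C$ is a sufficiently large constant and $\rho_-\asymp\rho_+\asymp\pi_k\delta_k^{(\beta\wedge1)-1}$.
\end{assumption}

Assumptions~\ref{a2}(ii) and~\ref{a5} involve random quantities. At step $k\ge2$ we use them only when (\ref{band}) below holds. If they hold only with high probability, their failure probability is added to ours.

It remains to specify how Algorithm~\ref{alg:path} is run. We call $(\Omega,\theta^0)$ \emph{admissible with index set $S$} if the following conditions hold:
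\begin{itemize}
\item $\Omega$ is closed and convex, has nonempty interior, and contains $\theta^*$ and $\theta^0$;
\item $\theta^*$ and $\theta^0$ are supported in $S$;
\item a point of $\Omega$ stays in $\Omega$ when any of its coordinates outside $S$ is set to zero.
\end{itemize}
Throughout, each step uses an admissible pair with $|S|\lesssim s$ and a step size with $1/\rho_+\lesssim\eta\le1/\rho_+$.

\begin{remark}
DFN display $\hat\theta_k$ as an argmin, but their proof defines it as the output of Algorithm~\ref{alg:path}, and we do the same. Admissibility spells out what that proof uses implicitly. It needs the algorithm to start in $\Omega_k$. It also counts the nonzero entries of the unconstrained proximal step, so it needs the constraint to create no new ones. Some such convention is unavoidable, because Assumption~\ref{a5} is void for $\Omega_k=\{\theta^*\}$ and says nothing about dense vectors. Admissible sets include $\R^d$, balls centered at the origin, and the balls centered at $\theta^*$ on which DFN verify Assumption~\ref{a5}. Both the zero start and any $O(s)$-sparse warm start in such a set are allowed.
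\end{remark}

\subsection{Convergence Rate of the Estimator}\label{sec:rates}

We begin with the master theorem. In both theorems $\nu\ge1$ is an arbitrary constant, and DFN state the case $\nu=1$.

\begin{theorem}\label{thm:master}
Let Assumptions~\ref{a1}--\ref{a5} hold and let $\pi_k\le1$. Choose
\[
\delta_k\asymp\Big(\frac{p_k\,s\log d}{N_k}\Big)^{1/(2\beta+1)},\qquad C_\lambda\mu_k\le\lambda_k\lesssim\mu_k,\qquad\text{where }\ \mu_k=\sqrt{\frac{\pi_kK\log d}{n\delta_k}}.
\]
If $k\ge2$, suppose in addition that $N_k>s\log d$, that $\delta_k\gtrsim(s\log d/N_k)^\zeta$ for a constant $\zeta>0$, and that
\begin{equation}\label{band}
b_{k-1}\ge C_b\,\delta_k,\qquad b_{k-1}\ge C_b\,\|\hat\theta_{k-1}-\theta^*\|_2\sqrt{\log\frac{N_k}{s\log d}}.
\end{equation}
Here $C_\lambda$ and $C_b$ are sufficiently large constants. Then, conditionally on $\cF_{k-1}$, with probability at least $1-2d^{-\nu}$,
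\[
\|\hat\theta_k-\theta^*\|_2\lesssim\Big(\frac{p_k\,s\log d}{N_k}\Big)^{\alpha},\qquad
\|\hat\theta_k-\theta^*\|_1\lesssim\sqrt s\,\Big(\frac{p_k\,s\log d}{N_k}\Big)^{\alpha}.
\]
\end{theorem}

At the first step $p_1=1$, which gives the passive rate. Later $p_k\asymp b_{k-1}$, so one should take the narrowest band that (\ref{band}) permits. To describe it, let $N_k=N/K$. For $\beta>1$, let $K\ge2$ be fixed and put $\Delta=s\log d/N$. For $\beta\le1$, let $K=\lceil\log_{2\beta+1}\log N\rceil$ and put $\Delta=Ks\log d/N$. In both cases define
\begin{equation}\label{schedule}
\tau=\log(1/\Delta),\qquad\Lambda=\big(\Delta^\alpha\sqrt\tau\big)^{1/(1-\alpha)},\qquad a_k=\Delta^{1/(2\beta)}\vee\Lambda^{1-\alpha^k}\quad(k\ge0).
\end{equation}
The two terms in $a_k$ come from the two conditions in (\ref{band}). With $b_0=a_0=1$, the tuning parameters for $k\geq1$ are
\begin{equation}\label{tuning}
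b_k=c_b\,a_k,\qquad\delta_k=c_\delta\,(b_{k-1}\Delta)^{1/(2\beta+1)},\qquad\lambda_k=c_\lambda\frac Nn\sqrt{\frac{\Delta}{s\,b_{k-1}\delta_k}}.
\end{equation}
Up to constant factors, these are the choices made by DFN in each of the three regimes.

\begin{theorem}[Rates for all $\beta>0$]\label{thm:rates}
Let Assumptions~\ref{a1}--\ref{a5} hold with the tuning (\ref{tuning}), where $c_\delta>0$ is fixed, $c_\lambda$ is sufficiently large, and then $c_b$ is sufficiently large. Suppose that $\Delta=o(1)$ and
\begin{equation}\label{pool}
N\lesssim n^{\frac{2\beta}{2\beta+1}}\times
\begin{cases}(s\log d)^{\frac1{2\beta+1}},&\beta>1,\\[2pt]\tau^{1/2}(Ks\log d)^{\frac1{2\beta+1}},&\beta\le1.\end{cases}
\end{equation}
Then, with probability at least $1-2Kd^{-\nu}$,
\begin{equation}\label{allk}
\|\hat\theta_k-\theta^*\|_2\vee\frac{\|\hat\theta_k-\theta^*\|_1}{\sqrt s}\lesssim(a_{k-1}\Delta)^\alpha\qquad\text{for all }1\le k\le K.
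\end{equation}
The right side has the following order.
\begin{itemize}
\item[(i)] If $\beta>(1+\sqrt3)/2$, it is $(s\log d/N)^{1/2}$ for every $2\le k\le K$.
\item[(ii)] If $1<\beta\le(1+\sqrt3)/2$, it is $(s\log d/N)^{1/2}$ for $k=K=\big\lceil\log_{\frac\beta{2\beta+1}}\big(1-\frac{\beta+1}{2\beta^2}\big)\big\rceil+1$.
\item[(iii)] If $0<\beta\le1$, it is $\big(\log\frac N{Ks\log d}\big)^{1/(4\beta)}\big(\frac{Ks\log d}N\big)^{1/(2\beta)}$ for $k=K$.
\end{itemize}
\end{theorem}

Parts (i)--(iii) are the three rate theorems of DFN, and (\ref{allk}) also contains their bounds for the intermediate steps. In case (ii) they impose a second restriction on $N$, which turns out to be unnecessary.

\begin{remark}\label{rem:uncond}
We defined $p_k$ conditionally on the past, since this is the quantity that the unlabeled data estimate. In their proofs DFN average it over $\hat\theta_{k-1}$ and use $N\ll d$. Both theorems also hold if $p_k$ is replaced by $\E p_k$ and $N\le d$; see the end of Appendix~\ref{app:main}.
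\end{remark}

\appendix
\section{Appendix}

\subsection{Preliminary Results}

We use Bernstein's inequality in the following form \citep[Theorem 2.10]{blm}. Consider the average of $M$ i.i.d.\ variables that are bounded in absolute value by $u$ and have second moment at most $v$. With probability at least $1-2e^{-x}$, it is within $\sqrt{2vx/M}+ux/M$ of its mean.

\begin{proposition}\label{prop:score}
Under the conditions of Theorem~\ref{thm:master}, write $\nabla F_k(\theta^*)=g+e$ with $g=\E[\nabla F_k(\theta^*)\mid\cF_{k-1}]$. Then $\|g\|_2\lesssim\pi_k\delta_k^\beta$, and $\|e\|_\infty\lesssim\mu_k$ with conditional probability at least $1-2d^{-\nu}$.
\end{proposition}

\begin{proof}
Condition on $\cF_{k-1}$, drop the subscript $k$, and write $b=b_{k-1}$ and $h=\hat\theta_{k-1}-\theta^*$. Since $H$ is even, $\nabla F(\theta^*)$ is the average of $n/K$ i.i.d.\ copies of
\[
W=I\,\gamma(Y)\,YZ\,\delta^{-1}H\big((X-\theta^{*T}Z)/\delta\big).
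\]
We have $|W_j|\lesssim M_n/\delta$. Also $\E W_j^2\lesssim\pi/\delta$, because $\E[I\mid X,Y,Z]\le\pi$ and $f\le p_{\max}$. Bernstein's inequality with $x=(\nu+1)\log d$ and a union bound over $j$ give
\[
\|e\|_\infty\lesssim\mu+\frac{M_nK\log d}{n\delta}\lesssim\mu
\]
with the stated probability. The last step is Assumption~\ref{a2}(ii).

Now consider $g$. The density $f$ is bounded, and it is continuous at $\theta^{*T}z$. By dominated convergence we may differentiate (\ref{target}) at its minimizer, which gives $\sum_{y=\pm1}y\,\E[Zf(\theta^{*T}Z\mid y,Z)\mid Y=y]=0$. Subtracting $\pi$ times this identity from $\E W$ yields $g=\pi\sum_yy\,\E[Z\psi_y(Z)\mid Y=y]$, where
\[
\psi_y(z)=\int H(t)\,\ind\{(\theta^{*T}z+\delta t,z)\in\cA\}\,f(\theta^{*T}z+\delta t\mid y,z)\,dt-f(\theta^{*T}z\mid y,z).
\]
Always $|\psi_y|\lesssim1$. Take $C_b\ge2t_0$. If $|h^Tz|\le b/2$, then $|\delta t-h^Tz|\le b$ on the support of $H$, so the indicator equals one there. For $k=1$ it equals one for every $z$. In these cases Taylor's formula and the vanishing moments of $H$ give $|\psi_y(z)|\lesssim\delta^\beta$. (If $\delta t_0>c$, this bound already follows from $|\psi_y|\lesssim1$.)

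For $k\ge2$ and $C_b^2\ge8\sigma^2\zeta\beta$, the remaining values of $z$ have probability
\[
\P(|h^TZ|>b/2\mid Y=y)\le2\Big(\frac{s\log d}{N_k}\Big)^{C_b^2/(4\sigma^2)}\lesssim\delta^{2\beta}
\]
by Assumption~\ref{a2}(iii) and (\ref{band}). Hence $\E[\psi_y(Z)^2\mid Y=y]\lesssim\delta^{2\beta}$. By the Cauchy--Schwarz inequality, $v^Tg\lesssim\pi\delta^\beta$ for every unit vector $v$.
\end{proof}

\subsection{Results for the Path-following Algorithm}\label{app:path}

This section is deterministic. Let $(\Omega,\theta^0)$ be admissible with index set $S$, let $0<\eta\le1/\rho_+$, and put $q=1-\eta\rho_-\in[0,1)$.

\begin{lemma}\label{lem:contract}
Let $U\supseteq S$, and suppose that (\ref{rsc}) holds on $\cC=\{\theta\in\Omega:\theta_{U^c}=0\}$. Then
\[
\|(T(\theta)-T(\theta'))_U\|_2\le q\|\theta-\theta'\|_2\qquad\text{for all }\theta,\theta'\in\cC.
\]
\end{lemma}

\begin{proof}
The set $\cC$ is the coordinate projection of $\Omega$, so it is convex with nonempty interior in $\R^U$. If $F$ is twice continuously differentiable, then (\ref{rsc}) says that the Jacobian $\mathrm{Id}-\eta\nabla^2_{UU}F$ has its eigenvalues in $[0,q]$ on $\cC$, and the claim follows.

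In general, let $V(u,\theta)$ be the remainder at $u$ of the first-order expansion of $\frac12\|\cdot\|_2^2-\eta F$ about $\theta$. By (\ref{rsc}), $0\le V(u,\theta)\le\frac q2\|u-\theta\|_2^2$ on $\cC$. Writing $G=(T(\theta)-T(\theta'))_U$, we get for all $u,v\in\cC$
\[
(u-v)^TG=V(u,\theta')-V(u,\theta)-V(v,\theta')+V(v,\theta)\le\tfrac q2\big(\|u-\theta'\|_2^2+\|v-\theta\|_2^2\big).
\]
If the ball with diameter $[\theta,\theta']$ lies in $\cC$, take for $u,v$ the ends of its diameter in the direction of $G$. This gives $\|G\|_2\le q\|\theta-\theta'\|_2$. Every segment in the interior of $\cC$ can be cut into such pieces, so the claim holds in the interior. It extends to the boundary because $T(\cdot)_U$ is continuous on $\cC$. Indeed, fix $\theta\in\cC$ and a ball $\mathcal B\subseteq\cC$, and put $t=\|\theta-\theta'\|_2\le1$. Letting $u,v$ range over $(1-t)\theta+t\mathcal B$ in the display shows that $\|G\|_2=O(t)$.
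\end{proof}

\begin{proposition}\label{prop:path}
Let $|S|\le s_0$, and suppose that $\nabla F(\theta^*)=g+e$ with $\|e\|_\infty\le\lambda_*/2$ and $\|g\|_2\le B\sqrt{s_0}\,\lambda_*$. Put
\[
r_\lambda=\frac{(B+2)\sqrt{s_0}\,\lambda}{\rho_-},\qquad m=\Big\lceil\frac{16(B+2)^2s_0}{(\eta\rho_-)^2}\Big\rceil.
\]
Suppose that (\ref{rsc}) holds for all points of $\Omega$ with at most $s_0+3m$ nonzero entries. Then Algorithm~\ref{alg:path} terminates. Its output $\hat\theta$ has at most $m$ nonzero entries outside $S$, and $\|\hat\theta-\theta^*\|_2\le r_{\lambda_*}$.
\end{proposition}

\begin{proof}
Call a point of $\Omega$ \emph{sparse} if it has at most $m$ nonzero entries outside $S$. Fix $\lambda\ge\lambda_*$ and write $r=r_\lambda$, so that
\[
(1-q)r=(B+2)\sqrt{s_0}\,\eta\lambda,\qquad\sqrt m\,\eta\lambda\ge4r.
\]
We use two elementary facts. First, if $\xi\in\partial\|\theta\|_1$ and $h=\theta-\theta^*$, then $h_j\xi_j=|h_j|$ for $j\notin S$. Hence
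\begin{equation}\label{decomp}
\|h\|_1-h^T\xi\le2\|h_S\|_1\le2\sqrt{s_0}\,\|h\|_2.
\end{equation}
Second, the optimality condition for $\theta^+=\cS_\lambda(\theta)$ provides $\xi\in\partial\|\theta^+\|_1$ such that
\begin{equation}\label{opt}
(\theta^+-v)^T\big(\theta^+-T(\theta)+\eta\lambda\xi\big)\le0\qquad\text{for all }v\in\Omega.
\end{equation}

\emph{Step 1: if $\theta$ is sparse and $\|\theta-\theta^*\|_2\le2r$, then the same is true of $\theta^+$.} Write
\[
T(\theta)=\theta^*+w-\eta e,\qquad w=T(\theta)-T(\theta^*)-\eta g.
\]
Let $U$ consist of $S$, the support of $\theta$, and any $m$ or fewer further coordinates. By Lemma~\ref{lem:contract},
\begin{equation}\label{w}
\|w_U\|_2\le q\|\theta-\theta^*\|_2+B\sqrt{s_0}\,\eta\lambda\le2r.
\end{equation}
Suppose that $j\notin S$ and $\theta_j^+\ne0$. Then $|T(\theta)_j|>\eta\lambda$, since otherwise setting $\theta_j^+$ to zero would keep the point in $\Omega$ and lower the objective that defines $\cS_\lambda$. Hence $|w_j|>\eta\lambda/2$. If there were $m$ such coordinates, including them in $U$ would give $\|w_U\|_2>2r$, contrary to (\ref{w}). So $\theta^+$ is sparse, and we may let $U$ contain its support.

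Now put $h=\theta^+-\theta^*$. By (\ref{opt}) with $v=\theta^*$ and then (\ref{decomp}),
\[
\|h\|_2^2\le h^Tw+\eta\lambda\big(\|h\|_1-h^T\xi\big)\le\|h\|_2\big(\|w_U\|_2+2\sqrt{s_0}\,\eta\lambda\big).
\]
Together with the first inequality in (\ref{w}), this gives
\begin{equation}\label{onestep}
\|\theta^+-\theta^*\|_2\le q\|\theta-\theta^*\|_2+(1-q)r\le2r.
\end{equation}

\emph{Step 2: if $\theta$ is sparse and $\omega_\lambda(\theta)\le\lambda/2$, then $\|\theta-\theta^*\|_2\le r$.} Put $h=\theta-\theta^*$. Adding the lower bound in (\ref{rsc}) for the pairs $(\theta,\theta^*)$ and $(\theta^*,\theta)$ gives
\begin{equation}\label{mono}
\rho_-\|h\|_2^2\le h^T(\nabla F(\theta)-e-g)\le h^T\nabla F(\theta)+\tfrac\lambda2\|h\|_1+B\sqrt{s_0}\,\lambda\|h\|_2.
\end{equation}
Taking $v=\theta^*$ in the definition of $\omega_\lambda$ gives $h^T\nabla F(\theta)\le\frac\lambda2\|h\|_1-\lambda h^T\xi$ for some $\xi\in\partial\|\theta\|_1$. By (\ref{decomp}), we conclude that $\|h\|_2\le r$.

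The same conclusion holds for $\theta=\theta^0$ and the initial value of $\lambda$. In that case (\ref{mono}) applies with $h^T\nabla F(\theta^0)\le\lambda\|h\|_1$, and $\|h\|_1\le\sqrt{s_0}\|h\|_2$ because $h$ is supported in $S$.

\emph{Step 3: a stage that starts at a sparse point within $2r$ of $\theta^*$ terminates.} By Step 1, all its iterates $\theta_0,\theta_1,\dots$ are sparse and within $2r$ of $\theta^*$. Add (\ref{opt}) for $\theta_j$ and for $\theta_{j+1}$, each tested at the other. Monotonicity of $\partial\|\cdot\|_1$ and Lemma~\ref{lem:contract} give
\[
\|\theta_{j+1}-\theta_j\|_2^2\le(\theta_{j+1}-\theta_j)^T\big(T(\theta_j)-T(\theta_{j-1})\big)\le q\|\theta_{j+1}-\theta_j\|_2\|\theta_j-\theta_{j-1}\|_2.
\]
Thus $\|\theta_{j+1}-\theta_j\|_2\le4rq^j$. Next, $\theta_{j+1}-T(\theta_j)=\eta\nabla F(\theta_{j+1})+T(\theta_{j+1})-T(\theta_j)$, so (\ref{opt}) implies
\[
\eta\,\omega_\lambda(\theta_{j+1})\le\|T(\theta_{j+1})-T(\theta_j)\|_\infty\le4rq^{j+1}.
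\]
The last inequality is Lemma~\ref{lem:contract} again, since any one coordinate can be added to $U$. The residual therefore falls below $\epsilon$ after finitely many iterations.

To finish, note that $\theta^0$ is sparse and, by Step 2, within $r_\lambda$ of $\theta^*$ for the initial $\lambda$. Passing to the next stage reduces $\lambda$ by at most a factor of two, so the current point is within $2r_\lambda$ of $\theta^*$ for the new $\lambda$. By Steps 1--3, that stage ends at a sparse point within $r_\lambda$ of $\theta^*$. Induction over the stages completes the proof.
\end{proof}

By (\ref{onestep}), extra proximal steps at the end of a stage do not affect the conclusion. By Step 2, the error bound also holds for every sparse exact minimizer of $F+\lambda_*\|\cdot\|_1$ over $\Omega$.

\subsection{Proof of the Main Results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
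Since $p_k/N_k=K/(n\pi_k)$, the choice of $\delta_k$ means that $\sqrt s\,\mu_k\asymp\pi_k\delta_k^\beta$. Take $C_\lambda$ large. On the event of Proposition~\ref{prop:score}, the hypotheses of Proposition~\ref{prop:path} hold with $\lambda_*=\lambda_k$, $s_0\asymp s$ and $B\lesssim1$. Here $m\lesssim s$ because $\eta\rho_-\gtrsim1$, so Assumption~\ref{a5} supplies (\ref{rsc}). Hence
\[
\|\hat\theta_k-\theta^*\|_2\lesssim\frac{\sqrt s\,\lambda_k}{\rho_-}\asymp\frac{\pi_k\delta_k^\beta}{\pi_k\delta_k^{(\beta\wedge1)-1}}=\delta_k^{\beta\vee1}\asymp\Big(\frac{p_k\,s\log d}{N_k}\Big)^\alpha.
\]
The $\ell_1$ bound follows because $\hat\theta_k-\theta^*$ has at most $s_0+m\lesssim s$ nonzero entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $c_b\ge1$, and let $\Delta$ be small enough that $\tau\ge1$, $\Lambda\le1$ and $b_1\le1$. Then $a_k$ is nonincreasing and $a_k\ge\Delta^{1/(2\beta)}\vee\Lambda$. Condition (\ref{pool}) says that $N\lesssim n\Delta^{1/(2\beta)}$ if $\beta>1$ and $N\lesssim n\Lambda$ if $\beta\le1$. In both cases $N\lesssim na_k$ for all $k$. We also have $\Delta\le s\log d/N_k\lesssim\Delta$. The schedule satisfies
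\begin{equation}\label{rec}
(a_{k-1}\Delta)^\alpha\sqrt\tau=a_{k-1}^\alpha\Lambda^{1-\alpha}=\Big(\big(\Delta^{1/(2\beta)}\big)^\alpha\Lambda^{1-\alpha}\Big)\vee\Lambda^{1-\alpha^k}\le a_k,
\end{equation}
because the first term in the maximum is a geometric mean of two numbers that are at most $a_k$.

\emph{The induction.} We show that, outside an event of probability $2kd^{-\nu}$, the bound
\begin{equation}\label{ind}
\|\hat\theta_j-\theta^*\|_2\vee\frac{\|\hat\theta_j-\theta^*\|_1}{\sqrt s}\le C_0(b_{j-1}\Delta)^\alpha
\end{equation}
holds for all $j\le k$. Neither $C_0$ nor the implied constants in the induction depend on $k$ or $c_b$. For $k=1$ this is Theorem~\ref{thm:master}, since $p_1=b_0=1$ and $\pi_1=N/n\lesssim a_1=o(1)$.

Let $k\ge2$ and suppose that (\ref{ind}) holds for $j=k-1$. Write $b=b_{k-1}$ and $h=\hat\theta_{k-1}-\theta^*$. By (\ref{rec}) and $b\ge c_b\Delta^{1/(2\beta)}$,
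\[
\frac{\|h\|_2\sqrt\tau}b\le C_0\,c_b^{\alpha-1},\qquad\frac{\delta_k}b\le c_\delta\,c_b^{-2\beta/(2\beta+1)},\qquad\delta_k\ge c_\delta\Delta^{1/(2\beta)}.
\]
The third inequality lets us take $\zeta=1/(2\beta)$, which fixes $C_b\ge1$. Since $\alpha<1$, a large $c_b$ makes both ratios at most $1/C_b$, and so (\ref{band}) holds.

Next, $p_k\asymp b$. For the upper bound, $\|h\|_2\le1$ gives $\|\hat\theta_{k-1}\|_2\lesssim1$, and the density of $X$ given $Z$ is at most $p_{\max}$. For the lower bound, $\cA_k$ contains every $(x,z)$ with $|x-\theta^{*T}z|\le b/2$ and $|h^Tz|\le b/2$. By Assumptions~\ref{a2}(iii) and~\ref{a3},
\[
p_k\ge p_{\min}\,b\,\Big(\P(Z\in\cG)-2e^{-\tau/(4\sigma^2)}\Big)\gtrsim b.
\]
It follows that $\pi_k=N/(np_k)\lesssim1/c_b$, so $\pi_k\le1$ for large $c_b$. It also follows that $\delta_k\asymp(p_ks\log d/N_k)^{1/(2\beta+1)}$ and $\lambda_k\asymp c_\lambda\mu_k$. Theorem~\ref{thm:master} now gives (\ref{ind}) for $j=k$, outside a further event of probability $2d^{-\nu}$. This proves (\ref{allk}).

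\emph{The case $\beta>1$.} The power of $\Delta$ in $\Lambda^{1-\alpha^k}$ is $(1-\alpha^k)\beta/(\beta+1)$. For small $\Delta$, we therefore have $a_k=\Delta^{1/(2\beta)}$ exactly when this power exceeds $1/(2\beta)$, that is, when
\[
\alpha^k<1-\frac{\beta+1}{2\beta^2}.
\]
For such $k$, the bound at step $k+1$ is $(\Delta^{1/(2\beta)}\Delta)^\alpha=\Delta^{1/2}$. The least such $k$ is $\lceil\log_\alpha(1-\frac{\beta+1}{2\beta^2})\rceil$. It equals $1$ if and only if $\alpha>1/(2\beta)$, which means $\beta>(1+\sqrt3)/2$. This proves (i) and (ii).

\emph{The case $\beta\le1$.} Here $\Lambda=\Delta^{1/(2\beta)}\tau^{(2\beta+1)/(4\beta)}\ge\Delta^{1/(2\beta)}$, so $a_k=\Lambda^{1-\alpha^k}$ for every $k$. Since $\Lambda\ge N^{-1/(2\beta)}$ and $\alpha^K<1/\log N$, we have $\Lambda^{-\alpha^K}\le e^{1/(2\beta)}$. Therefore
\[
(a_{K-1}\Delta)^\alpha=\frac{\Lambda^{1-\alpha^K}}{\sqrt\tau}\asymp\frac\Lambda{\sqrt\tau}=\tau^{1/(4\beta)}\Delta^{1/(2\beta)},
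\]
which is (iii).
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:uncond}]
Theorem~\ref{thm:master} uses $p_k$ only through the identity $\pi_k=N_kK/(np_k)$, so its proof is unchanged. For Theorem~\ref{thm:rates} we may assume $\nu\ge1+1/(2\beta)$. The induction shows that $p_k\asymp b_{k-1}$ outside an event of probability $2Kd^{-\nu}$. Since $K\le N\le d$, this probability is at most $2N^{-1/(2\beta)}\le2b_{k-1}=o(1)$. Hence $\E p_k\asymp b_{k-1}$, and the induction continues as before.
\end{proof}

\end{document}
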